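\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[capitalize,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title{A Sharp Kolmogorov--Barzdin Theorem for Spaces of\\ Polynomial Growth via Integral Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp Kolmogorov--Barzdin theorem in spaces of polynomial growth. Let $X$ be a vertex-transitive graph or a connected Lie group with polynomial growth of degree $p\ge3$. We show that every $n$-vertex graph of bounded degree has a thick map into a ball of radius about $n^{1/(p-1)}$ in $X$. This answers a question of Barrett and Hume, and it proves Benjamini's conjecture on thick embeddings for these graphs with no logarithmic loss. We also find the optimal volume of thick embeddings in two remaining families of symmetric spaces: products of a Euclidean space with a non-real hyperbolic space, or with the hyperbolic plane.

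The main theorem comes from a statement about joining prescribed pairs of points by paths with bounded overlap. We prove it by applying Portnoy's max-flow min-cut argument at every scale, inside a system of thin tubes. For the hyperbolic plane we add a coloring argument that uses about $\log n$ horocycles at once.
\end{abstract}

\section{Introduction}

This paper determines how much room is needed to draw a graph with thick edges in a space of polynomial growth. A continuous map $f$ from a finite graph $G$ to a metric space is \textbf{$t$-thick} if $d(f(\sigma),f(\tau))\ge t$ whenever $\sigma$ and $\tau$ are vertices or edges of $G$ with no vertex in common. The model result is due to Kolmogorov and Barzdin \cite{KB} for $p=3$. The higher-dimensional case is proved by Guth and Portnoy in the appendix to \cite{BH}.

\begin{theorem}\label{euclid}
For $p\ge3$, every graph with $n$ vertices and degree at most $\Delta$ has a $1$-thick embedding into a ball in $\mathbb R^p$ of radius $\lesssim_{p,\Delta} n^{1/(p-1)}$.
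\end{theorem}

Here $a\lesssim b$ stands for $a\le Cb$, with $C$ depending only on the parameters in the subscript or named in the text. The \textbf{volume} of a map into a Riemannian manifold is the volume of the $1$-neighborhood of its image. For a map into a graph it is the number of vertices in the image. Expanders need volume $\gtrsim n^{p/(p-1)}$, so \cref{euclid} is sharp. The same lower bound holds in a group of polynomial growth of degree $p$, because its separation profile has order $N^{(p-1)/p}$ \cite{BH,HMT}.

Barrett and Hume asked whether the radius in \cref{euclid} can be attained in every nilpotent Lie group of growth degree $p\ge3$ \cite[Question 7.1]{BH}. Benjamini conjectured that the lower bound given by the separation profile is attained in non-planar transitive graphs (see \cite{K}, and \cite{NS} for a version allowing logarithms). Kalifa \cite{K} treated the discrete Heisenberg group up to a logarithmic factor. The best general result so far is due to Nenadov and Schillewaert.

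\begin{theorem}[\cite{NS}]\label{ns}
Let $X$ be a Cayley graph of a finitely generated group, or a connected Lie group with a left-invariant Riemannian metric, with polynomial growth of degree $p\ge3$. Every graph with $n\ge2$ vertices and degree at most $\Delta$ has a $t$-thick map into $X$ of diameter
$$\lesssim_{X,\Delta,t} n^{1/(p-1)}(\log n)^{1/(p-2)}.$$
\end{theorem}

The logarithm comes from choosing paths at random: the average number of paths through a point is bounded, but the maximum is not. We remove it, in a setting that covers graphs and Lie groups together. Balls $B(x,r)$ are closed throughout.

\begin{definition}
A proper geodesic metric space $X$ has \textbf{growth degree $p$} if its isometry group acts cocompactly and a maximal $1$-separated set $Z\subset X$ satisfies
$$r^p\lesssim_X |Z\cap B(x,r)|\lesssim_X r^p\qquad\text{for all }x\in X,\ r\ge1.$$
\end{definition}

Every connected transitive graph of polynomial growth has a growth degree \cite{Gr,T}. So does every connected Lie group of polynomial growth, with any left-invariant Riemannian metric \cite{Gui}. Our first result is the following.

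\begin{theorem}\label{main}
Let $X$ have growth degree $p\ge3$, and let $t>0$. Every graph with $n$ vertices and degree at most $\Delta$ has a $t$-thick map into a ball in $X$ of radius
$$\lesssim_{X,\Delta,t} n^{1/(p-1)}.$$
If $X$ is a graph, the map can be chosen to send vertices to vertices and edges to edge paths. If $X$ is a Riemannian manifold of dimension at least $3$, it can be chosen to be an embedding. In both cases its volume is $\lesssim_{X,\Delta,t} n^{p/(p-1)}$.
\end{theorem}

A Lie group of growth degree $p\ge3$ has dimension at least $3$, so this answers the question of Barrett and Hume. It also proves Benjamini's conjecture, with no logarithm, for all transitive graphs of growth degree at least $3$.

As an example take the Heisenberg group, where $p=4$. We get radius $n^{1/3}$ and volume $n^{4/3}$, both optimal, while the bounds in \cite{NS} are larger by $(\log n)^{1/2}$. The constants must depend on the metric, since after a large rescaling this group looks like $\mathbb R^3$ on a ball of any given radius.

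\medskip
We turn to an outline of the proof. Most of the work takes place in graphs with no symmetry at all. For sets of vertices $U$ and $W$, let $\partial_WU$ be the set of edges with both ends in $W$ and exactly one end in $U$.

\begin{definition}
Let $p>1$ and $A\ge1$ be real numbers. A connected graph $Y$ is a \textbf{$(p,A)$-graph} if for every vertex $x$, every $r\ge1$ and every set of vertices $U$,
\begin{equation}\label{vol}
r^p/A\le |B(x,r)|\le Ar^p,
\end{equation}
\begin{equation}\label{poin}
|B(x,r)\cap U|\cdot|B(x,r)\setminus U|\le Ar^{p+1}\,|\partial_{B(x,Ar)}U|.
\end{equation}
\end{definition}

\begin{definition}
Let $\kappa\ge1$. A finite multiset $S$ of vertices of $Y$ is \textbf{$\kappa$-sparse} if $|S\cap B(y,s)|\le\kappa s^{p-1}$ for all vertices $y$ and all $s\ge1$. The \textbf{congestion} of a family of paths is the largest number of them that contain a common vertex.
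\end{definition}

The central lemma says that a sparse set can be paired up in any prescribed way.

\begin{lemma}\label{pairs}
Let $Y$ be a $(p,A)$-graph and let $R\ge1$. Suppose $a_1,b_1,\dots,a_n,b_n\in B(x,R)$ form a $\kappa$-sparse multiset. Then there are paths from $a_i$ to $b_i$, for $i=1,\dots,n$, with congestion $\lesssim_{p,A}\kappa$. They lie in $B(x,CR)$, where $C\lesssim_{p,A}1$.
\end{lemma}

Sparseness is the natural hypothesis. Indeed, all paths from $B(y,s)$ to the outside of $B(y,2s)$ must cross a sphere with $\lesssim s^{p-1}$ vertices. Our tool is a weaker statement, in which we do not get to choose the pairing.

\begin{lemma}\label{flow}
Let $Y$ be a $(p,A)$-graph, let $R\ge1$, and let $S,T\subset B(x,R)$ be $\kappa$-sparse multisets of equal size. Then some bijection from $S$ to $T$ is realized by paths in $B(x,5AR)$ with congestion $\lesssim_{p,A}\kappa$.
\end{lemma}

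This is a version of a lemma of Portnoy \cite[Lemma 3]{P}, who used it to join a sparse set in a Euclidean ball to the boundary. We follow his proof, which combines integral flows with a good ball argument. To join prescribed pairs, he relies on the Euclidean theorem of Kolmogorov, Barzdin and Guth, which is not available here.

Our observation is that flows alone are enough. We need not control where the two ends of a pair go, provided that they go to the same smaller ball. So we divide the pairs into about $M^{p-1}$ groups, for a large constant $M$. One flow carries each group to its own ball of radius about $R/M$, and we repeat inside each of these balls. Each round adds bounded congestion, but there are about $\log R$ rounds. There is, however, room for about $M^p$ smaller balls. We use this room to keep each round in thin tubes that all rounds after the next one avoid.

To pass from bounded congestion to thickness, we apply \cref{pairs} to a net in $X$ at a large fixed scale $\ell$ and perturb the paths at random. This last step is adapted from \cite{NS}, which builds on Gromov and Guth \cite{GG}. It gives a form of \cref{main} in which the vertices are prescribed up to bounded error.

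\begin{lemma}\label{thick}
Let $X$ have growth degree $p\ge3$. Given $\Delta,t,\kappa$, there is an $\ell_0$ such that the following holds for $R\ge\ell\ge\ell_0$. Let $G$ have degree at most $\Delta$, and let $f_0:V(G)\to B(x,R)$ satisfy
$$|f_0^{-1}(B(y,s))|\le\kappa(s/\ell)^{p-1}\qquad\text{for all }y\in X,\ s\ge\ell.$$
Then there is a $t$-thick map $f:G\to B(x,CR)$, with $C\lesssim_X1$, such that $d(f(v),f_0(v))\le2\ell$ for every vertex $v$.
\end{lemma}

The question of Barrett and Hume arose from symmetric spaces. When the non-compact factor has rank at least $2$, they showed that the optimal volume has order $n\log n$ for a suitable thickness. In rank one, write
$$X=X_c\times\mathbb R^r\times\mathbb H^q_{\mathbb F},\qquad p=r+(q+1)\dim_{\mathbb R}\mathbb F-2,$$
where $X_c$ is compact and $r+q\dim_{\mathbb R}\mathbb F\ge3$. For $\mathbb F=\mathbb R$ and $q\ge3$ they found the order $n^{p/(p-1)}$. In the other cases, the largest volume $\nu(n)$ needed for a $1$-thick embedding of an $n$-vertex graph of degree at most $\Delta\ge3$ was known to satisfy
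\begin{align*}
n^{p/(p-1)}&\lesssim\nu(n)\lesssim n^{p/(p-1)}(\log n)^{1/(p-2)}&&\text{if }\mathbb F\ne\mathbb R,\\
n^{p/(p-1)}(\log n)^{-1/(p-1)}&\lesssim\nu(n)\lesssim n^{p/(p-1)}&&\text{if }\mathbb F=\mathbb R,\ q=2.
\end{align*}
See \cite[Theorem C]{NS}; both lower bounds are from \cite{BH}. We show that in each case the lower bound is the truth.

\begin{theorem}\label{sym}
Let $X$ be as above and let $t>0$. Every graph with $n\ge2$ vertices and degree at most $\Delta$ has a $t$-thick embedding into $X$ of volume
\begin{enumerate}
\item[(a)] $\lesssim_{X,\Delta,t}n^{p/(p-1)}$ if $\mathbb F\ne\mathbb R$;
\item[(b)] $\lesssim_{X,\Delta,t}n^{p/(p-1)}(\log n)^{-1/(p-1)}$ if $\mathbb F=\mathbb R$ and $q=2$.
\end{enumerate}
\end{theorem}

For instance, the optimal volume has order $n^{4/3}$ in the complex hyperbolic plane and $n^2/\log n$ in $\mathbb H^2_{\mathbb R}\times\mathbb R$. Part (a) follows by applying \cref{main} in a horosphere. For part (b) we place about $\log n$ pieces of the graph in a horosphere and reconnect them along horocycles of different heights.

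Here are some questions that we leave open.

\begin{question}
Does Benjamini's conjecture hold, at least up to logarithms, for one-ended non-planar transitive graphs of superpolynomial growth?
\end{question}

\begin{question}
What is the least radius needed for thick maps of higher-dimensional simplicial complexes into a given nilpotent Lie group?
\end{question}

In \cref{s2} we prove \cref{pairs,thick} and deduce \cref{main}, taking \cref{flow} for granted. \cref{s3} contains the proof of \cref{flow}, and \cref{s4} treats symmetric spaces.

\section*{Acknowledgements}

Beyond the debts to \cite{P} and \cite{NS} described above, the recursive splitting in \cref{pairs} is in the spirit of Bene\v s networks \cite{Be} and fat-trees \cite{L}. The good ball estimate in \cref{s3} is a discrete boxing inequality \cite{Gus}. Averaging over translates to prove a Poincar\'e inequality is a standard device; see \cite{CS}. The reduction to horospheres comes from \cite{BH}.

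\section{Proof of \cref{main}}\label{s2}

Until the end of the proof of \cref{pairs}, $Y$ is a $(p,A)$-graph and implied constants depend only on $p$ and $A$. We first need a supply of sparse sets.

\begin{lemma}\label{port}
For every vertex $y$, every $\rho\ge1$ and every integer $k\ge0$, the ball $B(y,\rho)$ contains a multiset of size $k$ that is $\kappa$-sparse for some $\kappa\lesssim1+k/\rho^{p-1}$.
\end{lemma}

\begin{proof}
Let $\sigma=\rho^{1/p}$, and let $W\subset B(y,\rho)$ be maximal with pairwise distances greater than $\sigma$. The $\sigma$-balls about $W$ cover $B(y,\rho)$, so $|W|\gtrsim\rho^{p-1}$ by \eqref{vol}. The $(\sigma/2)$-balls about $W$ are disjoint, so
$$|W\cap B(z,s)|\lesssim1+s^p/\rho.$$
For $1\le s\le\rho$ this is $\lesssim s^{p-1}$. For $s>\rho$ we use $|W|\lesssim\rho^{p-1}$ instead. Now take $k$ points of $W$, none more than $\lceil k/|W|\rceil$ times.
\end{proof}

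We call such a multiset a \textbf{port} in $B(y,\rho)$.

\begin{proof}[Proof of \cref{pairs}]
We may assume $\kappa\ge2$. In Step 1 we will fix an integer $M\ge10A+20$ that depends only on $p$ and $A$. Set
$$r_j=M^j,\qquad K=\lceil2M^{p-1}\rceil.$$
Let $J$ be the least integer with $J\ge4$ and $r_J\ge R$. Then $r_J\le M^4R$, and sparseness gives $n\le\kappa r_J^{p-1}$.

\medskip\noindent\textbf{Step 1: Skeletons.} In this step the implied constants do not depend on $M$. Choose nested sets
$$x\in Z_J\subset Z_{J-1}\subset\dots\subset Z_3,$$
where $Z_j$ is maximal with pairwise distances at least $r_j$. Every vertex is within $r_j$ of $Z_j$. By \eqref{vol}, a ball of radius $4r_j$ contains $\lesssim1$ points of $Z_j$. For each two points of $Z_j$ at distance at most $3r_j$, choose one geodesic between them. Let $\Sigma_j$ be the union of these geodesics. We claim that if $M$ is large, then for $4\le j\le J$ and $y\in Z_j$:
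\begin{enumerate}
\item[(i)] Each $y'\in Z_{j-1}\cap B(y,r_j/10)$ is joined to $y$ by a path in $\Sigma_{j-1}\cap B(y,r_j/4)$ of length at most $3r_j$.
\item[(ii)] At least $K$ points $y'\in Z_{j-1}\cap B(y,r_j/10)$ satisfy $d(y',\Sigma_j)>2r_{j-1}$.
\end{enumerate}

For (i), divide a geodesic from $y$ to $y'$ into at most $M$ segments of length at most $r_{j-1}$. Move each division point to a nearest point of $Z_{j-1}$. Consecutive points are now within $3r_{j-1}$, so they are equal or joined by one of the geodesics of $\Sigma_{j-1}$. The resulting path has length at most $3r_j$ and stays within $r_j/10+3r_{j-1}\le r_j/4$ of $y$.

For (ii), the $r_{j-1}$-balls about $Z_{j-1}\cap B(y,r_j/10)$ cover $B(y,r_j/20)$, so there are $\gtrsim M^p$ candidates. A geodesic of $\Sigma_j$ that comes within $2r_{j-1}$ of a candidate has both ends in $B(y,4r_j)$, so there are $\lesssim1$ such geodesics. Each is covered by $3M+1$ balls of radius $r_{j-1}$, and so rules out $\lesssim M$ candidates. Since $p>1$, at least $K$ candidates remain when $M$ is large. We now fix $M$.

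\medskip\noindent\textbf{Step 2: Moving the pairs.} A \textbf{station} of level $j$ consists of a center $y\in Z_j$ and a list of at most $\kappa r_j^{p-1}$ pairs whose ends form a port in $B(y,r_{j-3})$. By \cref{port}, the ends are $\kappa'$-sparse with $\kappa'\lesssim\kappa$. The \textbf{region} of the station is $B(y,r_j/3)$.

First use \cref{flow} in $B(x,r_J)$ to move the $2n$ given points to a port in $B(x,r_{J-3})$. Whenever points are moved along paths, the new points inherit the pairing. This produces a station of level $J$.

Now take a station of level $j\ge4$ with center $y$. Divide its pairs into $K$ groups as evenly as possible. Each group contains at most
$$\kappa r_j^{p-1}/K+1\le\tfrac12\kappa r_{j-1}^{p-1}+1\le\kappa r_{j-1}^{p-1}$$
pairs. Assign to each group its own point $y'$ from (ii). On the path from (i), choose points $y=w_0,w_1,\dots,w_q=y'$, with $1\le q\le3M^3$ and consecutive distances at most $r_{j-3}$.

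Let $S_0$ be the multiset of all ends of pairs in the group. Choose ports of size $|S_0|$,
$$S_i\subset B(w_i,r_{j-3})\quad(0<i<q),\qquad S_q\subset B(y',r_{j-4}).$$
All the $S_i$ are $\kappa'$-sparse with $\kappa'\lesssim\kappa$. For $i=1,\dots,q$, use \cref{flow} in $B(w_i,2r_{j-3})$ to move $S_{i-1}$ to $S_i$. The group has now become a station of level $j-1$ with center $y'$. Its region is contained in the region of $y$.

The paths used at stage $i$ stay within $10Ar_{j-3}\le r_{j-2}$ of $w_i$. So all paths drawn by the station at $y$ lie in
\begin{equation}\label{tube}
B(y,r_j/3)\cap\{z:d(z,\Sigma_{j-1})\le r_{j-2}\}.
\end{equation}
They come from at most $3KM^3$ uses of \cref{flow}, so their congestion is $\lesssim\kappa$.

A station of level $3$ has $\lesssim\kappa$ pairs, all in $B(y,1)$. It joins the two ends of each pair through $y$. Concatenating, we obtain a walk from $a_i$ to $b_i$ for every $i$, and we shorten it to a path. Everything lies in $B(x,5AM^4R)$.

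\medskip\noindent\textbf{Step 3: Congestion.} By downward induction, different stations of the same level have different centers, and hence disjoint regions. So a vertex $z$ is used by at most one station of each level.

Let $j$ be the highest level that uses $z$, and suppose $j\ge5$. By (ii), the center of every station of level $j-2$ is more than $2r_{j-2}$ from $\Sigma_{j-1}$. By \eqref{tube}, $z$ is not in the region of any such station. These regions contain the regions of all stations of lower level. Hence $z$ is used by at most two stations, which is also clear if $j\le4$. Adding the first flow of Step 2, the total congestion is $\lesssim\kappa$.
\end{proof}

For the rest of the section $X$ has growth degree $p\ge3$, and implied constants may depend on $X$. Let $Z\subset X$ be as in the definition of growth degree. Fix $o\in X$ and $D\ge1$ such that every point is within $D$ of the orbit of $o$ under the isometry group. We need two technical lemmas. The first is a variant of \cite[Lemma 2]{NS}.

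\begin{lemma}\label{geod}
For all $z,z'\in Z$ there is a random geodesic segment $\gamma_{zz'}$, with ends within $2D$ of $z$ and $z'$, such that for all $x,w\in X$ and $1\le s\le r$,
$$\sum_{z,z'\in Z\cap B(x,r)}\mathbb P\big[\gamma_{zz'}\cap B(w,s)\ne\emptyset\big]\lesssim r^{p+1}s^{p-1}.$$
\end{lemma}

\begin{proof}
Since $X$ is proper, its isometry group is locally compact and the sets
$$I(x,r)=\{g:d(go,x)\le r\}$$
are compact. Let $\mu$ be a left Haar measure. By left invariance and the choice of $D$, we have $\mu(I(x,2D))\gtrsim1$ and $\mu(I(x,1))\lesssim1$ for all $x$. Covering $B(x,r)$ by unit balls gives $\mu(I(x,r))\lesssim r^p$ for $r\ge1$.

For any isometry $h$ and any $k\ge1$ we have $I(o,1)h^k\subset I(o,1+k\,d(o,ho))$. The measure of the right side grows polynomially in $k$, so right translation by $h$ cannot increase $\mu$. The same holds for $h^{-1}$. Thus $\mu$ is also right invariant.

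Enumerate $Z$, and for each $u\in Z$ fix a geodesic $\sigma_u$ from $o$ to $u$. Given $z$ and $z'$, choose $g\in I(z,2D)$ according to normalized Haar measure. Let $u$ be the first point of $Z$ with $d(gu,z')\le1$, and put $\gamma_{zz'}=g\sigma_u$.

If $z,z'\in B(x,r)$, then $d(o,u)\le2r+2D+1$, which leaves $\lesssim r^p$ choices of $u$. A given pair $(g,u)$ can arise from only $\lesssim1$ pairs $(z,z')$. So the sum in the lemma is
$$\lesssim r^p\max_u\ \mu\{g:g\sigma_u\cap B(w,s)\ne\emptyset\},$$
with the maximum over these choices. Cover $\sigma_u$ by $\lesssim r/s$ balls $B(h_io,s+D)$. If $g\sigma_u$ meets $B(w,s)$, then $gh_i\in I(w,2s+D)$ for some $i$. By right invariance, the set of such $g$ has measure $\lesssim(r/s)s^p$.
\end{proof}

Let $Y_\ell\subset X$ be a maximal $\ell$-separated set. Make it a graph by joining points at distance at most $3\ell$.

\begin{lemma}\label{net}
There is an $A$, depending only on $X$, such that $Y_\ell$ is a $(p,A)$-graph for all $\ell\ge3D$. The graph metric $d_Y$ satisfies $\frac\ell2\,d_Y\le d_X\le3\ell\,d_Y$.
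\end{lemma}

\begin{proof}
Divide a geodesic of $X$ into segments of length at most $\ell$, and move each division point by at most $\ell$ into $Y_\ell$. This gives a walk in $Y_\ell$, which we say follows the geodesic. Hence $d_Y\le\lceil d_X/\ell\rceil\le2d_X/\ell$ for distinct vertices. The other inequality between the metrics is clear.

The $(\ell/3)$-balls about $Y_\ell$ are disjoint, and the $\ell$-balls cover $X$. Both kinds contain about $\ell^p$ points of $Z$. Together with the comparison of metrics, this gives \eqref{vol}.

For \eqref{poin}, let $B=B_Y(x,r)$ and $B^*=B_Y(x,10r)$. Take $a\in B\cap U$ and $b\in B\setminus U$, and points $z,z'\in Z$ within $\ell/3$ of $a$ and $b$ respectively. There are $\gtrsim\ell^{2p}|B\cap U|\,|B\setminus U|$ such pairs $(z,z')$, all in $B_X(x,4\ell r)$.

The geodesic $\gamma_{zz'}$ has ends within $\ell$ of $a$ and $b$, and its length is at most $8\ell r$. So it is followed by a walk from $a$ to $b$ inside $B^*$. This walk uses an edge of $\partial_{B^*}U$. Therefore $\gamma_{zz'}$ always meets the $\ell$-ball about an end of such an edge. Summing \cref{geod} over these balls gives
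$$\ell^{2p}\,|B\cap U|\,|B\setminus U|\lesssim|\partial_{B^*}U|\,(\ell r)^{p+1}\ell^{p-1},$$
and the powers of $\ell$ cancel.
\end{proof}

\begin{proof}[Proof of \cref{thick}]
Here implied constants depend on $X,\Delta,t,\kappa$, but not on $\ell$. Assume $\ell\ge t+4D+1$. For each vertex $v$ of $G$, choose $\phi(v)\in Y_\ell$ within $\ell$ of $f_0(v)$. If $\phi(v)\in B_Y(y,s)$ with $s\ge1$, then $f_0(v)\in B_X(y,4\ell s)$. So the pairs $(\phi(u),\phi(v))$, for the edges $uv$ of $G$, have ends that form a $\kappa'$-sparse multiset with $\kappa'\lesssim1$. They lie in a ball of $Y_\ell$ of radius $6R/\ell$, centered within $\ell$ of $x$. By \cref{pairs,net}, we can join these pairs by paths of congestion $\lesssim1$ whose vertices lie in $B_X(x,C'R)$, with $C'\lesssim_X1$.

Subdivide each edge of $G$ according to its path. Also attach a pendant edge to each original vertex $v$, and send its new end to $\phi(v)$. We obtain a graph $G'$ of degree at most $\Delta+1$ and a map $\phi:V(G')\to Y_\ell$. The fibers of $\phi$ have size $\lesssim1$, and adjacent vertices have images within $3\ell$ in $X$. Because of the pendant edges, it is enough to map $G'$ so that disjoint edges have images at distance at least $t$.

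Make the following choices independently. For each vertex $v$ of $G'$, choose $z_v\in Z\cap B(\phi(v),\ell)$ uniformly. For each edge $e=uv$, choose a copy of the family in \cref{geod}, and let $\gamma_e$ be its member $\gamma_{z_uz_v}$. Then $\gamma_e$ has length at most $6\ell$ and lies in $B(\phi(u),8\ell)$.

For disjoint edges $e=uv$ and $e'=u'v'$, call the event $d(\gamma_e,\gamma_{e'})<t+4D$ bad. It is impossible unless $d(\phi(u),\phi(u'))\le17\ell$, and we discard the impossible events. Each edge is then involved in $\lesssim1$ bad events. So each bad event shares a random choice with $\lesssim1$ others.

The segments $\gamma_e$ and $\gamma_{e'}$ are independent. Condition on $\gamma_{e'}$ and cover it by $\lesssim\ell$ unit balls. The pair $(z_u,z_v)$ is uniform among $\gtrsim\ell^{2p}$ pairs in $B(\phi(u),4\ell)$. By \cref{geod} with $r=4\ell$ and $s=t+4D+1$, the bad event has probability
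$$\lesssim\ell\cdot\ell^{-2p}\cdot\ell^{p+1}=\ell^{2-p}.$$
The Lov\'asz local lemma \cite{EL} says that finitely many events of probability at most $\pi$ can all be avoided if each is independent of the family of all but $k\ge1$ of the others and $4\pi k\le1$. Since $p>2$, it applies once $\ell$ is large.

Fix an outcome with no bad event. Put $f(v)=z_v$, and map the edge $e=uv$ to $\gamma_e$, extended at its two ends by geodesics to $z_u$ and $z_v$. Then $f(e)$ lies within $2D$ of $\gamma_e$, so disjoint edges have images at distance at least $t$. The image lies in $B(x,(C'+9)R)$, and $d(f(v),f_0(v))\le2\ell$.
\end{proof}

\begin{proof}[Proof of \cref{main}]
Let $\rho=n^{1/(p-1)}$. By \cref{port,net}, for any $\ell\ge3D$ we can send the vertices of $G$ to a port in a ball of radius $\rho$ in $Y_\ell$. By the comparison of metrics, this map $f_0$ satisfies the hypothesis of \cref{thick} with $R=3\ell\rho$ and with a constant $\kappa$ that depends only on $X$. Now fix $\ell$ large enough for this $\kappa$ and for thickness $t+1$. We get a $(t+1)$-thick map into a ball of radius $\lesssim_{X,\Delta,t}\rho$.

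If $X$ is a graph, move the image of each vertex to a nearest vertex of $X$, extend the images of the edges accordingly, and shorten them to edge paths. If $X$ is a manifold of dimension at least $3$, use general position to perturb the map by less than $1/2$ to an embedding. Either way the result is $t$-thick. The volume bound follows from the growth of balls in $X$.
\end{proof}

\section{Integral Flows and Good Balls. Proof of \cref{flow}.}\label{s3}

In this section implied constants depend only on $p$ and $A$. We use the max-flow min-cut theorem in its integral form.

\begin{theorem}[\cite{FF}]\label{mfmc}
Consider a finite directed graph with a source, a sink, and a non-negative integer capacity on each arc. Suppose that for every set of vertices containing the source but not the sink, the arcs leaving the set have total capacity at least $k$. Then there are $k$ directed paths from the source to the sink such that the number of paths using any arc is at most its capacity.
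\end{theorem}

It reduces the construction of paths to an inequality for sets.

\begin{lemma}\label{cut}
Let $W$ be a finite set of vertices of $Y$, and let $S,T\subset W$ be multisets of equal size. Suppose $L$ is a positive integer such that
$$\min\big(|S\cap U|,\ |T\setminus U|\big)\le L\,|\partial_WU|\qquad\text{for all }U\subset W.$$
Then some bijection from $S$ to $T$ is realized by paths in $W$ that use each edge at most $2L$ times.
\end{lemma}

\begin{proof}
Replace each edge inside $W$ by two opposite arcs of capacity $L$. Add a source, with an arc to each $v\in W$ whose capacity is the multiplicity of $v$ in $S$. Add a sink in the same way using $T$. The arcs leaving the union of the source and a set $U\subset W$ have total capacity
$$|S\setminus U|+|T\cap U|+L\,|\partial_WU|.$$
By hypothesis, this is at least $|S\setminus U|+|S\cap U|=|S|$ or at least $|T\cap U|+|T\setminus U|=|T|$. So \cref{mfmc} gives $|S|$ paths. They saturate every arc at the source and at the sink, and therefore define a bijection.
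\end{proof}

The inequality is checked by finding, around each point of $S\cap U$, a ball in which both $U$ and its complement have definite density.

\begin{lemma}\label{good}
Let $R\ge1$, let $S\subset B(x,R)$ be $\kappa$-sparse, and let $W=B(x,5AR)$. If a set of vertices $U$ contains at most half of $B(x,R)$, then
$$|S\cap U|\lesssim\kappa\,|\partial_WU|.$$
\end{lemma}

\begin{proof}
Put $\theta=1/(2\cdot4^pA)$. For $y\in S\cap U$, let $\rho=\rho(y)$ be the least number among $1,2,4,\dots$ with
$$|B(y,\rho)\setminus U|\ge\theta\rho^p.$$
The power of $2$ in $[2R,4R)$ satisfies this, since the corresponding ball contains $B(x,R)$. Thus $\rho<4R$, and $B(y,A\rho)\subset W$.

We also have $|B(y,\rho)\cap U|\ge\theta\rho^p$. If $\rho=1$, this holds because $y\in U$. If $\rho>1$, minimality and \eqref{vol} give
$$|B(y,\rho/2)\cap U|\ge(1/A-\theta)(\rho/2)^p\ge\theta\rho^p.$$
By \eqref{poin},
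$$|\partial_{B(y,A\rho)}U|\ge\theta^2\rho^{p-1}/A.$$

Go through the balls $B(y,A\rho(y))$ in order of decreasing radius, and keep each one that is disjoint from those already kept. We get disjoint balls $B(y_i,A\rho_i)$ such that the balls $B(y_i,3A\rho_i)$ cover $S\cap U$. By sparseness,
$$|S\cap U|\le\sum_i\kappa(3A\rho_i)^{p-1}\lesssim\kappa\sum_i|\partial_{B(y_i,A\rho_i)}U|\le\kappa\,|\partial_WU|.\qedhere$$
\end{proof}

\begin{proof}[Proof of \cref{flow}]
Let $W=B(x,5AR)$ and $U\subset W$. If $U$ contains at most half of $B(x,R)$, apply \cref{good} to $S$ and $U$. Otherwise apply it to $T$ and the complement of $U$. So \cref{cut} applies with $L\lesssim\kappa$. By \eqref{vol}, each vertex has degree at most $A$. It therefore lies on at most $2AL$ paths of positive length, and on at most $\kappa$ paths of length zero.
\end{proof}

\section{Proof of \cref{sym}}\label{s4}

Here implied constants depend on $X$, $\Delta$ and $t$. The space $X$ is homogeneous and has dimension at least $3$. By general position, it is enough to construct, for every $t\ge1$, a $t$-thick map whose image is covered by the stated number of unit balls. For the same reason we may drop the compact factor and normalize the metric of the hyperbolic factor as we like.

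\begin{proof}[Proof of (a)]
A nilpotent Lie group of isometries acts simply transitively on a horosphere of $\mathbb H^q_{\mathbb F}$. Its growth degree is $(q+1)\dim_{\mathbb R}\mathbb F-2\ge4$ (see \cite[Section 1.2]{NS}). Let $P$ be the product of $\mathbb R^r$ with this horosphere, with its intrinsic metric. Then $P$ has growth degree $p$, and its inclusion in $X$ is $1$-Lipschitz, proper and equivariant. So there is a $t'$ such that points at distance at least $t'$ in $P$ are at distance at least $t$ in $X$. Apply \cref{main} in $P$ with thickness $t'$. The image is covered by $\lesssim n^{p/(p-1)}$ unit balls.
\end{proof}

\begin{proof}[Proof of (b)]
Now $r\ge1$ and $p=r+1$, so the bound we want is $n(n/\log n)^{1/r}$. Use coordinates $(x,h,y)$, with $x\in\mathbb R$, $h>0$ and $y\in\mathbb R^r$, in which the metric is $(dx^2+dh^2)/h^2+|dy|^2$. Two points are at distance at least $t$ if any one of the following holds:
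\begin{equation}\label{far}
|y-y'|\ge t,\qquad|\log(h/h')|\ge t,\qquad|x-x'|\ge\exp(t)\max(h,h').
\end{equation}
The last case follows from the bound $\cosh d\ge1+|x-x'|^2/(2hh')$. The horosphere $E=\{h=1\}$ is a Euclidean $\mathbb R^{r+1}$. Points of $E$ at Euclidean distance at least $t'=2\exp(2t)$ are at distance at least $2t$ in $X$.

\medskip\noindent\textbf{Step 1: Coloring.} By adding pendant edges we may assume that $G$ has no isolated vertices. Put
$$m=\max\Big(1,\Big\lfloor\frac{\log n}{2rt}\Big\rfloor\Big),\qquad k=\lceil n/m\rceil,\qquad\rho=\lceil(2\Delta k)^{1/r}\rceil.$$
Then
\begin{equation}\label{sizes}
m\lesssim\exp(tm)\lesssim\rho\lesssim(n/\log n)^{1/r},\qquad m\rho^r\lesssim n.
\end{equation}
Divide the vertices into $m$ groups of size at most $k$. Say that two edges conflict if some group contains an end of each. An edge conflicts with fewer than $2\Delta k\le\rho^r$ others. So we can greedily choose colors $c(e)\in\{1,\dots,\rho\}^r$ that differ on conflicting edges. Each color is used by at most $m$ edges. Give the edges of each color distinct numbers $j(e)\in\{1,\dots,m\}$.

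\medskip\noindent\textbf{Step 2: The pieces in the horosphere.} Cut every edge at its midpoint. This turns $G$ into disjoint stars, one for each vertex, and each edge $e$ leaves two free ends. We claim that there is an $\ell$, with $t\le\ell\lesssim1$, such that the stars of any one group can be mapped into a ball of radius $\lesssim\rho$ in $E$ with two properties:
\begin{enumerate}
\item[(i)] Different stars are at Euclidean distance at least $t'$.
\item[(ii)] Each free end of an edge $e$ has $y$-coordinate within $2\ell$ of $10\ell c(e)$.
\end{enumerate}

If $r=1$, take $\ell=t$ and number the stars $a=1,\dots,k$. Map star $a$ into the line $x=at'$, with its center at $y=0$ and each free end at $y=10\ell c(e)$. Since $k\le\rho$, this proves the claim.

If $r\ge2$, use \cref{thick} in $E$ with thickness $t'$. Let $f_0$ send a free end of $e$ to the point $x=0$, $y=10\ell c(e)$. Let it send the center of each star to the same point as one of its free ends. At most one edge of each color meets the group, so each point has at most four preimages. A ball of radius $s\ge\ell$ therefore has at most $4(2s/\ell)^r$ preimages. We take $\kappa=4\cdot2^r$, and any $\ell\ge t$ that is large enough for \cref{thick}.

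Translate these $m$ balls in the $x$-direction so that points in different balls have $x$-coordinates differing by at least $2\exp(t(m+1))\ge t'$. By \eqref{sizes}, we can keep all $x$-coordinates in an interval of length $\lesssim m\rho$. Any two different stars of $G$ are now at distance at least $2t$ in $X$.

\medskip\noindent\textbf{Step 3: Bridges.} Fix a unit vector $u\in\mathbb R^r$. Let $e$ be an edge with free ends at $(x,1,y)$ and $(x',1,y')$. Put $h=\exp(tj(e))$ and $y^*=10\ell c(e)+4\ell u$. Join the free ends by five segments, each linear in our coordinates:
$$(x,1,y)\to(x,h,y)\to(x,h,y^*)\to(x',h,y^*)\to(x',h,y')\to(x',1,y').$$
We call this path the bridge of $e$. The stars and the bridges together define a map of $G$.

To check thickness, let $\sigma$ and $\tau$ be vertices or edges with no vertex in common. Their parts in $E$ belong to different stars, so they are at least $2t$ apart. A point on a bridge either has height at least $\exp(t)$ or is within $t$ of one of its free ends. In both cases, a point on the bridge of $\sigma$ is at least $t$ from the part of $\tau$ in $E$. It remains to compare two bridges, which we do using \eqref{far}.

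If the colors differ, the $y$-coordinates of the two bridges differ by at least $10\ell-8\ell\ge t$. Suppose the colors agree, so that the two edges meet no common group. Away from the middle segments, the $x$-coordinates differ by at least $\exp(t(m+1))$ and the heights are at most $\exp(tm)$. The middle segment of one bridge is separated by height from the second, third and fourth segments of the other. It is separated from the first and fifth segments by the $y$-coordinate, since (ii) puts $y^*$ at least $2\ell$ from their $y$-coordinates. So the map is $t$-thick.

Finally, the stars are covered by $\lesssim m\rho^{r+1}$ unit balls. The bridge of $e$ has length $\lesssim m+m\rho\exp(-tj(e))$. Summing over the edges of one color gives $\lesssim m^2+m\rho\lesssim m\rho$, and there are $\rho^r$ colors. By \eqref{sizes}, the number of unit balls needed to cover the whole image is
$$\lesssim m\rho^{r+1}\lesssim n\,(n/\log n)^{1/r}.\qedhere$$
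\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} B. Barrett and D. Hume, \emph{Thick embeddings of graphs into symmetric spaces via coarse geometry}, with an appendix by L. Guth and E. Portnoy, arXiv:2112.05305.

\bibitem{Be} V. E. Bene\v s, \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}, Academic Press, 1965.

\bibitem{CS} T. Coulhon and L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993).

\bibitem{EL} P. Erd\H os and L. Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, in Infinite and Finite Sets, North-Holland, 1975.

\bibitem{FF} L. R. Ford and D. R. Fulkerson, \emph{Flows in Networks}, Princeton University Press, 1962.

\bibitem{Gr} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981).

\bibitem{GG} M. Gromov and L. Guth, \emph{Generalizations of the Kolmogorov--Barzdin embedding estimates}, Duke Math. J. 161 (2012).

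\bibitem{Gui} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973).

\bibitem{Gus} W. Gustin, \emph{Boxing inequalities}, J. Math. Mech. 9 (1960).

\bibitem{HMT} D. Hume, J. M. Mackay and R. Tessera, \emph{Poincar\'e profiles of groups}, Rev. Mat. Iberoam. 36 (2020).

\bibitem{K} O. Kalifa, \emph{Thick embeddings into the Heisenberg group and coarse wirings into groups with polynomial growth}, preprint.

\bibitem{KB} A. N. Kolmogorov and Ya. M. Barzdin, \emph{On the realization of networks in three-dimensional space}, Problemy Kibernet. 19 (1967).

\bibitem{L} C. E. Leiserson, \emph{Fat-trees: universal networks for hardware-efficient supercomputing}, IEEE Trans. Comput. 34 (1985).

\bibitem{NS} R. Nenadov and J. Schillewaert, \emph{Thick embeddings in polynomial growth groups and symmetric spaces}, arXiv:2612.10189.

\bibitem{P} E. Portnoy, \emph{A generalized isoperimetric inequality via thick embeddings of graphs}, arXiv:2211.09900.

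\bibitem{T} V. I. Trofimov, \emph{Graphs with polynomial growth}, Math. USSR-Sb. 51 (1985).

\end{thebibliography}

\end{document}
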